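\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\wh{\widehat}
\def\gopt{g^{\rm (opt)}}

\title{Optimal homogeneous prediction of extremes\\ by the Neyman--Pearson lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a response $Y$ and covariates $X$ are jointly regularly varying. Bobbia and Stoev proved that a best calibrated homogeneous predictor of the extremes of $Y$ can be read off from the conditional quantiles of a tilted angular measure. Their proof uses the calculus of variations. We give a short, self-contained proof of the full theorem, for arbitrary angular measures. When a predictor is replaced by the region under its graph, its alarm rate and its precision both become measures of that region. The theorem is then the Neyman--Pearson lemma, and the tilted quantiles are the boundaries of the level sets of a density. The same argument identifies all solutions, bounds the precision of non-homogeneous predictors, and shortens the proof of the accompanying universal consistency theorem.
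\end{abstract}

\noindent{\em MSC:} Primary 62G32, 60G70.\\
{\em Keywords:} optimal prediction, regular variation, tail dependence, Neyman--Pearson lemma.

\section{Introduction}

A forecaster who observes covariates $X\in\R^d$ must decide whether to warn of a rare event $\{Y>t\}$. If warnings are to be as frequent as the event itself, the natural goal is to maximize the {\em precision}, that is, the probability of the event given a warning. For fixed $t$, Verma, Stoev and Chen \cite{VSC} showed that the best rule thresholds a density ratio, as in the lemma of Neyman and Pearson \cite{NP}. Classification in extreme regions has been approached through empirical risk minimization in \cite{JCS}, and the evaluation of classifiers of extreme events is studied in \cite{LNO}.

Bobbia and Stoev \cite{BS} let $t\to\infty$ and consider warnings $\{h(X)>t\}$ with $h$ positively homogeneous. Under joint regular variation, the extremes of $(Y,X)$ are described by a pair $(U,\Theta)$, where $U\in[0,1]$ is the relative size of $Y$ and $\Theta$ is the direction of $X$. In terms of the restriction $g$ of $h$ to the unit sphere, one has to
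\begin{equation}\label{e:intro}
\mbox{maximize }\ \E[U\wedge(1-U)g(\Theta)]\quad\mbox{subject to}\quad \E[(1-U)g(\Theta)]=\E[U].
\end{equation}
Their main result, \cite[Theorem 3.8]{BS}, solves \eqref{e:intro} in terms of the quantiles of the law of $U$ given $\Theta$, tilted by $1-U$. The proof computes a one-sided G\^ateaux derivative, with a correction for atoms, bounds it by means of two lemmas on generalized inverses, and appeals to convexity. A further lemma, which uses a randomized quantile transform, provides the integrability and continuity needed to meet the constraint (Lemmas 3.4--3.7 and Proposition 3.3 there).

In this paper we show that \eqref{e:intro} is itself a Neyman--Pearson problem. Both expectations in \eqref{e:intro} are measures of the region $\{(\theta,s):0<s<g(\theta)\}$, and the first measure has a density with respect to the second. This density decreases in $s$, so its upper level sets are again regions under graphs. These are the graphs of the quantile predictors of \cite{BS}. Optimality then comes from one pointwise inequality, integrability from Markov's inequality, and calibration from the usual choice of a critical value. No derivative, convexity argument or quantile transform is needed, and the three cases of the theorem share one proof of optimality (Theorem \ref{t:main}).

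The ingredients are classical, and related problems have a long history in resource allocation. If $\Theta$ takes finitely many values, a change of measure turns \eqref{e:intro} into the newsvendor problem with a budget and with demand $U/(1-U)$. Its solution by quantiles at a common level is usually attributed to Hadley and Whitin \cite{HW}. It has been derived from first-order conditions \cite[Appendix B]{GRRR} and from the theory of comonotonic sums \cite{DTVV,CDRY}. We need neither tool, and we allow a general $\Theta$, for which the integrability of the quantiles is no longer automatic. Allocation over a continuum, with bounded functions, was treated by Zahl \cite{Zahl}. The closest precedent for our method is Kadane's work on discrete search \cite{Kadane}, which applies the Neyman--Pearson lemma to arbitrary sets of (box, attempt) pairs and checks feasibility afterwards. Our contribution is the reduction in Lemma \ref{l:regions}, through which this idea gives all of the theorem of \cite{BS}. Apart from the original one, we know of no earlier proof of that theorem.

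Two further results follow quickly. Because the comparison is with all regions, it also bounds the precision of predictors that are not homogeneous (Proposition \ref{p:all}). Because it allows regions of different sizes, it simplifies the proof of the second principal result of \cite{BS}, on universal consistency (Theorem \ref{t:cons}).

\medskip
{\em The paper is organized in the following way.} Section \ref{s:prelim} states the problem and fixes notation. The whole proof of the main theorem is in Sections \ref{s:regions} and \ref{s:solution}, and it uses only basic measure theory. Sections \ref{s:all} and \ref{s:inference} contain the two consequences, and Section \ref{s:discussion} concludes.

\section{Preliminaries}\label{s:prelim}

We recall here the setting of \cite{BS}. Only Section \ref{s:problem} is needed for the main theorem.

\subsection{Problem formulation and tilted quantiles}\label{s:problem}

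Let $S$ be a measurable space, and let $(U,\Theta)$ take values in $[0,1]\times S$, with $\P[U=0]<1$ and $\P[U=1]<1$. Put
$$
\mu:=\E[U]>0\quad\mbox{and}\quad m:=\E[U1_{\{U<1\}}]=\mu-\P[U=1].
$$
For measurable $g:S\to[0,\infty]$, and with $0\cdot\infty=0$, define
$$
C(g):=\E[(1-U)g(\Theta)]\quad\mbox{and}\quad
\Lambda(g):=\frac1\mu\,\E[U\wedge(1-U)g(\Theta)].
$$

\begin{problem}\label{pr:main}
Maximize $\Lambda(g)$ over all measurable $g:S\to[0,\infty)$ with $C(g)=\mu$.
\end{problem}

Under the constraint, $\E|U-(1-U)g(\Theta)|=2\mu(1-\Lambda(g))$. Hence the $L^1$ formulation in \cite[Problem 3.2]{BS} has the same solutions.

Write the law of $(U,\Theta)$ as $p(du|\theta)p_\Theta(d\theta)$, and for $t\in[0,1]$ let
$$
b(\theta):=\int_{[0,1]}(1-u)\,p(du|\theta),\qquad
F_\theta(t):=\frac1{b(\theta)}\int_{[0,t]}(1-u)\,p(du|\theta).
$$
If $b(\theta)=0$, we take $F_\theta\equiv1$, the unit mass at $0$. The lower and upper quantiles of $F_\theta$ are
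\begin{align*}
q_\alpha(\theta)&:=\inf\{t\in[0,1]:F_\theta(t)\ge\alpha\},\qquad 0\le\alpha\le1,\\
q_{\alpha+}(\theta)&:=\inf\{t\in[0,1]:F_\theta(t)>\alpha\},\qquad 0\le\alpha<1.
\end{align*}
No $F_\theta$ has an atom at $1$, so $q_\alpha\le q_{\alpha+}<1$ when $\alpha<1$. With $\psi(t):=t/(1-t)$ and $\psi(1):=\infty$, the candidate predictors are
$$
g_\alpha:=\psi(q_\alpha),\qquad g_{\alpha+}:=\psi(q_{\alpha+}),\qquad
g_\alpha^{(\lambda)}:=\psi\big((1-\lambda)q_\alpha+\lambda q_{\alpha+}\big),\quad\lambda\in[0,1].
$$

\subsection{Joint regular variation and tail dependence}\label{s:rv}

Let $Z=(Y,X)$ take values in $\R_+\times\R^d$. Let $\tau_X\ge0$ be continuous and $1$-homogeneous, and put $\tau(y,x):=y+\tau_X(x)$ and $S:=\{\tau_X=1\}$. Joint regular variation means that $H(t):=\P[\tau(Z)>t]$ is regularly varying with index $-1$ and that
\begin{equation}\label{e:rv}
t^{-1}Z\ \big|\ \{\tau(Z)>t\}\ \stackrel{d}{\longrightarrow}\ R\cdot(U,(1-U)\Theta),\qquad t\to\infty,
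\end{equation}
where $(U,\Theta)$ is as above, and $1/R$ is uniform on $(0,1)$ and independent of $(U,\Theta)$.

If $k$ is continuous and $1$-homogeneous with $0\le k\le M\tau$, then \eqref{e:rv} at the threshold $t/M$ gives
$$
\frac{\P[k(Z)>t]}{H(t)}\longrightarrow M\,\P[R\,k(U,(1-U)\Theta)>M]=\E[k(U,(1-U)\Theta)].
$$
Let $h$ be continuous and $1$-homogeneous with $0\le h\le M\tau_X$, and identify it with its restriction to $S$. The choices $k=y$, $k=h(x)$ and $k=y\wedge h(x)$ yield
\begin{equation}\label{e:limits}
\P[Y>t]\sim\mu H(t),\qquad
\frac{\P[h(X)>t]}{\P[Y>t]}\to\frac{C(h)}\mu,\qquad
\P[h(X)>t\,|\,Y>t]\to\Lambda(h).
\end{equation}
Suppose that $c:=C(h)/\mu>0$. Inverting the regularly varying tails gives $F^\leftarrow_{h(X)}(p)\sim cF_Y^\leftarrow(p)$ as $p\uparrow1$ \cite[Proposition 0.8]{Res}. Applying \eqref{e:limits} to $h/(c\pm\delta)$ and letting $\delta\downarrow0$, we find the tail-dependence coefficient
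\begin{equation}\label{e:tdep}
\lambda(Y,h(X)):=\lim_{p\uparrow1}\P\big[Y>F_Y^\leftarrow(p)\,\big|\,h(X)>F_{h(X)}^\leftarrow(p)\big]=\Lambda(h/c).
\end{equation}
Thus $C(h)=\mu$ expresses calibration, and $\Lambda(h)$ is then the limiting precision.

\section{The optimal homogeneous predictors as level sets}

We first restate Problem \ref{pr:main} as a problem about sets and then solve it. At the end of the section we return to the prediction of $Y$ from $X$.

\subsection{From functions to regions}\label{s:regions}

On $\Omega:=S\times(0,\infty)$, define
$$
\nu(d\theta,ds):=b(\theta)\,p_\Theta(d\theta)\,ds,\qquad
\varphi(\theta,s):=F_\theta\Big(\frac s{1+s}\Big),\qquad
W(A):=\int_A(1-\varphi)\,d\nu .
$$
The function $\varphi$ takes values in $[0,1]$, and it is jointly measurable because $p(du|\theta)$ is a kernel. The region under the graph of $g$ is denoted by
$$
A_g:=\{(\theta,s)\in\Omega:\ s<g(\theta)\}.
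$$

\begin{lemma}\label{l:regions}
{\em (i)} For every measurable $g:S\to[0,\infty]$,
$$
\nu(A_g)=C(g)\quad\mbox{and}\quad W(A_g)=\mu\Lambda(g).
$$
In particular, $W(\Omega)=m$.

{\em (ii)} We have $A_{g_\alpha}=\{\varphi<\alpha\}$ for $\alpha\in[0,1]$, and $A_{g_{\alpha+}}=\{\varphi\le\alpha\}$ modulo $\nu$ for $\alpha\in[0,1)$.
\end{lemma}

\begin{proof}
{\em Part (i):} The first identity is Tonelli's theorem. For the second, note that for $u\in[0,1]$ and $x\in[0,\infty]$,
$$
u\wedge(1-u)x=\int_0^x(1-u)\,1_{\{u>s/(1+s)\}}\,ds .
$$
Indeed, both sides vanish if $u=1$, and otherwise the indicator is that of $\{s<\psi(u)\}$. Take $x=g(\theta)$ and integrate against $p(du|\theta)p_\Theta(d\theta)$. Integration in $u$ turns the integrand into $b(\theta)(1-\varphi(\theta,s))$, which proves the identity. The choice $g\equiv\infty$ gives $W(\Omega)=m$.

{\em Part (ii):} Since $F_\theta$ is non-decreasing and right-continuous, $F_\theta(t)<\alpha$ holds exactly when $t<q_\alpha(\theta)$. Likewise, $F_\theta(t)\le\alpha$ holds for $t<q_{\alpha+}(\theta)$ and fails for $t>q_{\alpha+}(\theta)$. Now substitute $s=\psi(t)$. This also shows that $g_\alpha$ and $g_{\alpha+}$ are measurable, as they are the lengths of the sections of measurable sets.
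\end{proof}

The next statement is the Neyman--Pearson lemma \cite{NP}, known in analysis as the bathtub principle \cite[Theorem 1.14]{LL}.

\begin{lemma}\label{l:NP}
Let $\alpha\in[0,1]$, and let $A,B\subset\Omega$ have finite $\nu$-measure. If
\begin{equation}\label{e:level}
\{\varphi<\alpha\}\subset B\subset\{\varphi\le\alpha\}\quad\mbox{modulo }\nu,
\end{equation}
then
\begin{equation}\label{e:NP}
W(A)\le W(B)+(1-\alpha)\big(\nu(A)-\nu(B)\big).
\end{equation}
\end{lemma}

\begin{proof}
The right side minus the left side equals $\int(1_B-1_A)(\alpha-\varphi)\,d\nu$. By \eqref{e:level}, the integrand is non-negative almost everywhere.
\end{proof}

\subsection{The general solution}\label{s:solution}

We can now prove Theorem 3.8 of \cite{BS}. The formulas in its first and third parts require $m>0$, since their denominators vanish otherwise. The trivial case $m=0$ is settled in Remark \ref{r:degenerate}.

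\begin{theorem}[Bobbia and Stoev]\label{t:main}
Let $(U,\Theta)$ be as in Section \ref{s:problem}.

{\em (i)} If $U=u(\Theta)$ almost surely for a measurable function $u$, and $m>0$, then
$$
\gopt(\theta):=\frac\mu m\cdot\frac{u(\theta)}{1-u(\theta)}\,1_{\{u(\theta)<1\}}
$$
solves Problem \ref{pr:main}, and
\begin{equation}\label{e:value}
\Lambda(\gopt)=\frac m\mu=1-\frac{\P[U=1]}{\E[U]}.
\end{equation}

{\em (ii)} If $\mu<C(g_1)$, then for some $\alpha\in[0,1)$ and $\lambda\in[0,1]$ the function $\gopt:=g_\alpha^{(\lambda)}$ satisfies $C(\gopt)=\mu$ and solves Problem \ref{pr:main}.

{\em (iii)} If $C(g_1)\le\mu$ and $m>0$, then $\gopt:=(\mu/C(g_1))\,g_1$ solves Problem \ref{pr:main}, and \eqref{e:value} holds.
\end{theorem}

\begin{proof}
It suffices to check that $C(\gopt)=\mu$ and that $B:=A_{\gopt}$ satisfies \eqref{e:level} for some $\alpha$. Indeed, every competitor $g$ then has $\nu(A_g)=\mu=\nu(B)$, and the two lemmas give
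$$
\mu\Lambda(g)=W(A_g)\le W(B)=\mu\Lambda(\gopt).
$$

{\em Part (ii):} Markov's inequality gives $\nu\{\varphi\le a\}\le m/(1-a)$ for $a\in[0,1)$. Hence $a\mapsto\nu\{\varphi\le a\}$ is finite, non-decreasing and right-continuous on $[0,1)$. As $a\uparrow1$, it tends to $\nu\{\varphi<1\}=C(g_1)>\mu$. So there is a smallest $\alpha\in[0,1)$ with $\nu\{\varphi\le\alpha\}\ge\mu$, and
$$
C(g_\alpha)=\nu\{\varphi<\alpha\}\le\mu\le\nu\{\varphi\le\alpha\}=C(g_{\alpha+})<\infty .
$$
As $\lambda$ runs over $[0,1]$, the value $g_\alpha^{(\lambda)}(\theta)$ increases continuously from $g_\alpha(\theta)$ to $g_{\alpha+}(\theta)$. By dominated convergence and the intermediate value theorem, $C(g_\alpha^{(\lambda)})=\mu$ for some $\lambda$. Since $g_\alpha\le g_\alpha^{(\lambda)}\le g_{\alpha+}$, Lemma \ref{l:regions}(ii) gives \eqref{e:level}.

{\em Part (iii):} We have $0<m=W(\Omega)\le\nu\{\varphi<1\}=C(g_1)\le\mu$. Thus $C(\gopt)=\mu$ and $\gopt\ge g_1$. Also, $\gopt$ is finite outside a $p_\Theta$-null set, on which we may reset it to $0$, because $C(g_1)<\infty$ and $g_1=0$ where $b=0$. Therefore $B\supset\{\varphi<1\}$ modulo $\nu$, which is \eqref{e:level} with $\alpha=1$. The same inclusion gives $W(B)=W(\Omega)=m$, which is \eqref{e:value}.

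{\em Part (i):} For $p_\Theta$-almost every $\theta$, either $u(\theta)<1$ and $F_\theta$ is the unit mass at $u(\theta)$, or $u(\theta)=1$ and $b(\theta)=0$. Hence $g_1=\psi(u)1_{\{u<1\}}$ almost everywhere, and $C(g_1)=m\le\mu$. This is a special case of (iii).
\end{proof}

\begin{remark}\label{r:degenerate}
If $m=0$, then $U\in\{0,1\}$ almost surely and $\Lambda\equiv0$. Every admissible function, such as the constant $\mu/(1-\mu)$, is then a solution, and \eqref{e:value} still holds. In \cite{BS}, parts (ii) and (iii) also assume that $U$ is not a function of $\Theta$. We did not need this.
\end{remark}

\begin{remark}[All solutions]
Let $\alpha$ be the level found in the proof. Equality holds in \eqref{e:NP} exactly when $A$ and $B$ agree modulo $\nu$ outside $\{\varphi=\alpha\}$. So a function $g$ with $C(g)=\mu$ is a solution if and only if $g_\alpha\le g\le g_{\alpha+}$ modulo $b(\theta)p_\Theta(d\theta)$, where the upper bound is omitted if $\alpha=1$.
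\end{remark}

Let $\Lambda^*$ denote the optimal value in Problem \ref{pr:main}. For later use, we record that \eqref{e:NP} with $B=A_{\gopt}$ gives
\begin{equation}\label{e:stable}
\frac{W(A)}\mu\le\Lambda^*+\Big(\frac{\nu(A)}\mu-1\Big)_+\qquad\mbox{for every measurable }A\subset\Omega.
\end{equation}
(The cases $\nu(A)=\infty$ and $m=0$ are trivial.)

\subsection{Predictors that are not homogeneous}\label{s:all}

The set $A$ in \eqref{e:stable} need not be the region under a graph. To use this freedom, we let the point $(\theta,s)$ stand for the covariate value $X=t\theta/s$.

\begin{proposition}\label{p:all}
Suppose that \eqref{e:rv} holds in total variation. If $D_t\subset\R^d$ are Borel sets with $\P[X\in D_t]\sim\P[Y>t]$, then
$$
\limsup_{t\to\infty}\P[Y>t\,|\,X\in D_t]\le\Lambda^*+\frac{\P[U=1]}\mu .
$$
\end{proposition}

\begin{proof}
Fix $\epsilon>0$. On $\{U<1\}$ put $V:=1/(\epsilon R(1-U))$, so that
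$$
\epsilon tR\cdot(U,(1-U)\Theta)=(t/V)\cdot(\psi(U),\Theta).
$$
Given $(U,\Theta)$, the variable $V$ has density $\epsilon(1-U)$ on $(0,1/\epsilon)$. The first coordinate above exceeds $t$ exactly when $V<\psi(U)$. For a Borel set $D$, let $A(D):=\{(\theta,s):s<1/\epsilon,\ t\theta/s\in D\}$. Apply \eqref{e:rv} at the threshold $\epsilon t$, and use $H(\epsilon t)\sim\P[Y>t]/(\epsilon\mu)$. Uniformly in $D$, we get
\begin{align}
\frac{\P[X\in D,\ \tau_X(X)>\epsilon t]}{\P[Y>t]}&=\frac{\nu(A(D))}\mu+o(1),\label{e:size}\\
\P[X\in D,\ \tau_X(X)>\epsilon t\,|\,Y>t]&=\frac{W(A(D))}\mu+o(1).\label{e:power}
\end{align}
For $D=D_t$, Relation \eqref{e:size} gives $\nu(A(D_t))\le\mu+o(1)$. By \eqref{e:stable}, the probability in \eqref{e:power} is then at most $\Lambda^*+o(1)$. For $D=\R^d$, Relation \eqref{e:power} gives $\P[\tau_X(X)\le\epsilon t\,|\,Y>t]\to1-W\{s<1/\epsilon\}/\mu$. Consequently,
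$$
\limsup_{t\to\infty}\P[X\in D_t\,|\,Y>t]\le\Lambda^*+1-W\{s<1/\epsilon\}/\mu .
$$
As $\epsilon\downarrow0$, the bound tends to $\Lambda^*+1-m/\mu$. Since $\P[X\in D_t]\sim\P[Y>t]$, the two events on the left may be interchanged.
\end{proof}

\begin{remark}
Suppose in addition that $\P[U=1]=0$ and that $\gopt$ is bounded, with homogeneous extension $h$. For $D_t=\{h>t\}$ and small $\epsilon$, we have $D_t\subset\{\tau_X>\epsilon t\}$ and $A(D_t)=A_{\gopt}$. By \eqref{e:size} and \eqref{e:power}, this predictor is calibrated and has limiting precision $\Lambda^*$. It is therefore asymptotically optimal among all calibrated predictors. Some hypothesis is needed for this conclusion, as \cite[Example C.1]{BS} shows.
\end{remark}

\section{Statistical inference}\label{s:inference}

In this section we reprove the universal consistency theorem \cite[Theorem 4.1]{BS}. The passage from quantile estimates to predictors follows the original argument. The main saving is in the comparison with other predictors, which now follows at once from \eqref{e:stable}. As a result, the positive conditional density of $U$ assumed in \cite{BS} is not used.

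Take $\tau_X=\|\cdot\|_1$ in Section \ref{s:rv}. Let $P_\infty$ be the law of $(U,\Theta)$, and let $P_t$ be the law of $(Y/\tau(Z),X/\|X\|_1)$ given $\tau(Z)>t$, with a fixed direction assigned to $X=0$.

\begin{assumption}\label{a:q}
The map $(\alpha,\theta)\mapsto q_\alpha(\theta)$ is continuous on $(0,1)\times S_\Theta$, where $S_\Theta\subset S$ is compact and $p_\Theta(S_\Theta)=1$. There are estimators $\wh q_{\alpha,k}:S\to(0,1)$, continuous in $\theta$ and computed from $k$ pairs, with the following property. If the pairs are iid from $P_\infty$, then for every compact interval $J\subset(0,1)$,
$$
\Delta_k:=\sup_{\alpha\in J,\ \theta\in S_\Theta}|\wh q_{\alpha,k}(\theta)-q_\alpha(\theta)|\stackrel{\P}{\longrightarrow}0,\qquad k\to\infty.
$$
\end{assumption}

From $n$ independent copies $Z_i=(Y_i,X_i)$ of $Z$, keep the $K_n$ pairs $(Y_i/\tau(Z_i),X_i/\|X_i\|_1)$ for which $\tau(Z_i)>t_n$. Given a random level $\alpha_n\in(0,1)$, compute $\wh q_{\alpha_n,K_n}$ from these pairs, and let $\wh g_n$ be the homogeneous extension of $\psi(\wh q_{\alpha_n,K_n})$. As in the peaks-over-threshold setting of \cite{BS}, we take $t_n\to\infty$ in such a way that $K_n\to\infty$ in probability. Below, $(Y,X)$ is independent of all fitted predictors.

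\begin{theorem}[Bobbia and Stoev]\label{t:cons}
Let Assumption \ref{a:q} hold. Suppose that $\alpha_n\stackrel{\P}{\to}\alpha^*\in(0,1)$, where $C(g_{\alpha^*})=\mu$, and that $nH(t_n)\|P_{t_n}-P_\infty\|_{\rm TV}\to0$. Then:

{\em (i)} We have $\wh c_n:=\lim_{t\to\infty}\P[\wh g_n(X)>t\,|\,\wh g_n]/\P[Y>t]\stackrel{\P}{\to}1$. When $\wh c_n>0$,
$$
\lambda(Y,\wh g_n(X)\,|\,\wh g_n)=\lim_{t\to\infty}\P[\wh g_n(X)>\wh c_nt\,|\,Y>t,\ \wh g_n]=\Lambda(\wh g_n/\wh c_n).
$$

{\em (ii)} Both $\Lambda(\wh g_n)$ and $\Lambda(\wh g_n/\wh c_n)$ converge in probability to $\Lambda(g_{\alpha^*})=\Lambda^*$.

{\em (iii)} Let $\wh h_n\ge0$ be random continuous $1$-homogeneous functions such that
$$
\wh d_n:=\lim_{t\to\infty}\P[\wh h_n(X)>t\,|\,\wh h_n]/\P[Y>t]\stackrel{\P}{\longrightarrow}1.
$$
Then $\P[\Lambda(\wh h_n)\le\Lambda(\wh g_n)+\epsilon]\to1$ for every $\epsilon>0$.
\end{theorem}

\begin{proof}
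Choose $J$ with $\alpha^*$ in its interior. Fix $\delta>0$, and put $\eta_k:=P_\infty^{\otimes k}[\Delta_k>\delta]$ and $\eta_0:=1$, so that $\eta_k\to0$. Given the set of retained indices, the retained pairs are iid from $P_{t_n}$. Since $\|P^{\otimes k}-Q^{\otimes k}\|_{\rm TV}\le k\|P-Q\|_{\rm TV}$ and $\E[K_n]=nH(t_n)$,
$$
\P[\Delta_{K_n}>\delta]\le\E[\eta_{K_n}]+nH(t_n)\|P_{t_n}-P_\infty\|_{\rm TV}\longrightarrow0 .
$$
The function $q$ is uniformly continuous on $J\times S_\Theta$, and $\max_{S_\Theta}q_{\alpha^*}<1$. It follows that
$$
\sup_{\theta\in S_\Theta}|\wh g_n(\theta)-g_{\alpha^*}(\theta)|\stackrel{\P}{\longrightarrow}0.
$$
Both $C$ and $\mu\Lambda$ are $1$-Lipschitz for the supremum norm on $S_\Theta$. By \eqref{e:limits}, we get $\wh c_n=C(\wh g_n)/\mu\stackrel{\P}{\to}1$, and the rest of (i) is contained in \eqref{e:limits} and \eqref{e:tdep}. Hence $\wh g_n/\wh c_n$ has the same uniform limit as $\wh g_n$, which gives the convergences in (ii). Moreover, $\Lambda(g_{\alpha^*})=\Lambda^*$, because $C(g_{\alpha^*})=\mu$ and $A_{g_{\alpha^*}}=\{\varphi<\alpha^*\}$ satisfies \eqref{e:level}.

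Finally, $\wh d_n=C(\wh h_n)/\mu$ by \eqref{e:limits}. So \eqref{e:stable} gives $\Lambda(\wh h_n)\le\Lambda^*+|\wh d_n-1|$, and (iii) follows from (ii).
\end{proof}

\section{Discussion}\label{s:discussion}

The density-ratio rule for a fixed threshold \cite{VSC} and the quantile rule for extreme thresholds \cite{BS} are instances of the same lemma. In the limit model, $1-\varphi(\theta,s)$ is the probability of $\{Y>t\}$ given $X=t\theta/s$. The optimal predictor warns when this probability exceeds $1-\alpha$, with ties resolved so as to meet the constraint. The probability grows along every ray, which is why the warning region is described by a homogeneous function. The tilt $1-u$ arises from measuring the radius by $\tau_X(X)$ in place of $\tau(Y,X)$.

The term $\P[U=1]/\mu$ in Proposition \ref{p:all} is the share of the extremes of $Y$ that occur while $\tau_X(X)$ is of smaller order. The angular measure does not record the behavior of $X$ on these events, so further assumptions are needed to decide how well they can be predicted.

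\end{document}
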